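\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\hthe}{\hat{\theta}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\al}{\boldsymbol{\alpha}}
\newcommand{\be}{\boldsymbol{\beta}}

\title{Transverse invariants and braids with small twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The knot Floer invariant $\hthe$ of a transverse closed braid is known to be non-zero when the fractional Dehn twist coefficient $C$ is greater than $1$. For braids on $n\geq 4$ strands, we find all positive values of $C$ that force $\hthe\neq 0$: they are the values greater than $1$ and the values with denominator $n-1$ or $n$. For knots, $C\geq 1$ suffices, and this bound is optimal. If the outermost Nielsen--Thurston piece of the braid is periodic, non-vanishing extends to every $C>0$ that is not the reciprocal of an integer. We also construct right-veering transverse knots with $\hthe=0$, which answers a question of Plamenevskaya.
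\end{abstract}

\maketitle

\section{Introduction}

The closure of a braid is a transverse link $K$ in $(S^3,\xi_{std})$, and so it has an Ozsv\'ath--Szab\'o--Thurston invariant $\hthe(K)\in\HFK(m(K))$ \cite{OST}. This invariant is sensitive to the action of the braid on the marked disk. It vanishes when the braid is not right-veering \cite{BVV,Pla}. Plamenevskaya proved that it is non-zero for right-veering 3-braids, and for all braids whose fractional Dehn twist coefficient satisfies $C>1$ \cite[Theorems 1.2 and 1.3]{Pla}. Tovstopyat-Nelip \cite{TN} extended the second result, with the same bound, to braids in any open book with connected binding.

Every braid with $C>0$ is right-veering, so these results leave open the range $0<C\leq 1$ on four or more strands. In this paper we extend non-vanishing into that range, and we determine exactly which values of $C$ force it.

The \emph{outer piece} of a braid is the piece of its Nielsen--Thurston decomposition that meets the boundary of the disk. It is either periodic or pseudo-Anosov. We write $\Delta^2$ for the full twist.

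\begin{theorem}\label{nonzero}
Let $K$ be the closure of a braid $\phi\in B_n$ with fractional Dehn twist coefficient $C$. Then $\hthe(K)\neq 0$ in each of the following cases.

(1) $C\geq 1$, and $\phi$ is not conjugate to a braid $\Delta^2\phi_1\phi_2$, where $\phi_1$ involves only the first $m$ strands, $\phi_2$ involves only the last $n-m$ strands, and $2\leq m\leq n-2$. In particular, $C\geq1$ suffices when $K$ is a knot.

(2) The outer piece of $\phi$ is periodic, $C>0$, and $1/C$ is not an integer.
\end{theorem}

No condition is placed on the inner pieces in (2). For example, the theorem covers arbitrarily negative braided satellites of any non-trivial positive torus knot. Our main result describes everything that can be deduced from a positive value of $C$ and the number of strands.

\begin{theorem}\label{range}
Let $n\geq 4$, and let $c>0$ be the fractional Dehn twist coefficient of some $n$-braid. Then $\hthe\neq0$ for all $n$-braids with $C=c$ if and only if either $c>1$, or the denominator of $c$ in lowest terms is $n-1$ or $n$.

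Moreover, for all integers $0<k<p\leq n-2$ there is an $n$-braid with $C=k/p$ whose closure is a knot with $\hthe=0$.
\end{theorem}

Thus the bound $C\geq 1$ for knots is optimal, and every rational number between $0$ and $1$ is the coefficient of a knot with $\hthe=0$. The exception in Theorem~\ref{nonzero}(1) is needed for every $m$ and $n$. For instance, the 4-braid $\Delta^2\sigma_1^{-6}\sigma_3^{-8}$ has $C=1$ and $\hthe=0$.

Following \cite{Pla}, a transverse link is called right-veering if all of its braid representatives are right-veering. Plamenevskaya asked whether such a link must have $\hthe\neq 0$. The knots of Theorem~\ref{range} show that the answer is no.

\begin{theorem}\label{rv}
For every odd $n\geq5$ there is a pseudo-Anosov $n$-braid whose closure $K$ is a right-veering transverse knot with $\hthe(K)=0$. The double cover of $(S^3,\xi_{std})$ branched over $K$ is universally tight.
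\end{theorem}

These statements may be compared with what is known for open books. When the binding is connected and the monodromy is pseudo-Anosov, $C\geq1$ implies weak fillability \cite{HKM2}, while tightness already holds if the monodromy rotates the boundary by at least two prongs \cite{CH}. Our results say that, for pseudo-Anosov braids, $\hthe$ obeys the first threshold and not the second. Tight open books with large twist coefficients and vanishing contact invariant were found in \cite{BE,CKK}. Those examples have disconnected binding and rely on capping off one of its components. The disk has only one boundary component, and our examples vanish for a different reason.

To prove Theorem~\ref{nonzero} we use Plamenevskaya's strategy of removing positive crossings until a model braid is reached. The vanishing results use the Heegaard diagram of \cite{BVV}. We place $p$ marked points at the vertices of a polygon, rotate it by $k<p$ steps, and cut the curves of the diagram into arcs. The key observation is that $\hthe$ then comes from a subcomplex in which every generator uses at least two sides of the polygon. Any pair of sides can be killed by negative twisting along two chords, and this twisting can be performed without changing $C$. The numbers of twists are chosen inductively, and we make no attempt to estimate them.

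Section~\ref{background} fixes conventions and collects the results we quote. Theorem~\ref{nonzero} is proved in Section~\ref{sec-nonzero}. Section~\ref{sec-arcs} sets up Floer complexes for systems of arcs. The examples with $C<1$ and $C=1$ are constructed in Sections~\ref{sec-small} and~\ref{sec-hopf}, and Section~\ref{sec-end} deduces Theorems~\ref{range} and~\ref{rv}.

\section{Background}\label{background}

\subsection{Braids and transverse links}
We regard $B_n$ as the mapping class group of a disk $\D$ with a set $Q$ of $n$ marked points, and we compose braids as maps, from right to left. A positive twist makes arcs turn right, so it rotates the inside of its support counterclockwise. An \emph{arc in $(\D,Q)$} is an embedded arc from $\partial\D$ to a marked point whose interior avoids $Q$. A product of positive half-twists is \emph{quasipositive}, and its inverse is \emph{quasinegative}. Positive Dehn twists are quasipositive.

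We write $\hthe(\phi)$ for the invariant of the closure of $\phi$, with $\ZZ/2$ coefficients. It is unchanged by conjugation and positive Markov stabilization.

\begin{prop}\label{known}
(1) \cite{Ba} If $q$ is quasipositive, then $\hthe(q)\neq0$, and $\hthe(\phi)\neq0$ implies $\hthe(q\phi)\neq0$.

(2) \cite{Pla,TN} If $g$ fixes an arc in $(\D,Q)$, or sends one strictly to the right, then $\hthe(\Delta^2g)\neq0$.
\end{prop}

In the first case of (2), the closure is the union of a braid and its axis; see \cite[Theorem 1.1]{TN} or the proof of \cite[Theorem 5.2]{Pla}. The second case is \cite[Proposition 2.2 and Theorem 5.2]{Pla}.

\subsection{Fractional Dehn twist coefficient}\label{fdtc}
Fix a basepoint on $\partial\D$ and a lift of it to the universal cover of $\D\setminus Q$. The boundary of the compactified cover, with the closure of the lift of $\partial \D$ through the basepoint removed, is a line $\RR$. The group $B_n$ acts on this line by increasing homeomorphisms, and $\Delta^2$ acts by $y\mapsto y+1$. The coefficient $C(\phi)$ is the translation number of $\phi$ \cite{Ma}. A path from the basepoint to a marked point, or an essential path back to $\partial\D$, determines a point of $\RR$. Larger points lie further to the right.

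A positive Dehn twist moves a point strictly to the right if the corresponding geodesic crosses the twisting curve, and fixes the point otherwise \cite{SW}. Consequently, a quasinegative braid $\nu$ satisfies $\nu(y)\leq y$ for all $y$.

The \emph{tubes} of $\phi$ are the disks bounded by the outermost curves of its canonical reduction system, together with small disks around the remaining marked points. Collapsing the tubes gives a braid on $r\geq2$ strands with the same coefficient $C$. This is the outer piece. We use the following standard facts; see \cite{FM,Ma}.

If the outer piece is pseudo-Anosov, with $p$ prongs at $\partial\D$, then $pC\in\ZZ$. The Euler--Poincar\'e formula gives $p\leq r-2$.

If the outer piece is periodic, then after conjugation $p$ of the tubes form a symmetric ring, and there is at most one further tube, at the center. Away from the tubes and from a collar of $\partial\D$, the map $\phi$ is the rotation through $2\pi k/p$, where $C=k/p$. When $C$ is an integer, we put all the tubes in the ring. A periodic braid with $C>0$ is conjugate to a positive braid.

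\subsection{Transverse invariants}\label{diagram}
We recall the diagram of \cite{BVV}, which is modeled on \cite{HKM3}. Let $\Sigma=\D\cup\D'$ be the double of $\D$, oriented as $\D$. Its $2n$ basepoints are the marked points and their mirror images. Braids are extended by the identity over $\D'$.

A \emph{basis} is a set of disjoint properly embedded arcs $a_1,\dots,a_{n-1}$ that cut $\D$ into disks containing one marked point each. Let $\alpha_i$ be the double of $a_i$. Let $\beta_i$ be the double of a push-off of $a_i$ that meets $a_i$ once and whose endpoints have been moved counterclockwise. Let $x_i$ be the point of $\alpha_i\cap\beta_i$ in $\D'$. Consider the Floer complex of $(\Sigma,\al,\phi(\be))$ in which holomorphic disks must avoid all basepoints. The diagram is admissible, $\x=(x_1,\dots,x_{n-1})$ is a cycle, and
\[
\hthe(\phi)=0 \quad\text{if and only if}\quad \x \text{ is a boundary;}
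\]
see \cite{BVV} and \cite[Sections 1 and 2]{TN}.

We will need the following orientation conventions. A domain from $\y$ to $\y'$ determines, on each $\beta$-curve, a 1-chain running from the coordinate of $\y$ to that of $\y'$. If the curve is oriented, the coefficient of this chain at a point is
\begin{equation}\label{flow}
(\text{multiplicity on the right})-(\text{multiplicity on the left}).
\end{equation}
On $\alpha$-curves, right and left are exchanged. When we leave $x_i$ along $\beta_i$, in either direction, the region on the right contains a basepoint. When we leave along $\alpha_i$, the region on the left does. Hence a non-negative domain never moves a coordinate away from $x_i$.

\section{Non-vanishing}\label{sec-nonzero}

Let $v_1,\dots,v_m$, with $1\leq m<n$, be disjoint arcs in $(\D,Q)$, numbered counterclockwise. Pull their marked endpoints along the arcs into a collar of $\partial\D$. Let $\rho_v$ be the braid, supported in this collar, that moves each of these points counterclockwise to the next one.

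\begin{lemma}\label{ring}
If $g$ fixes $v_1,\dots,v_m$, then $\hthe(\rho_vg)\neq0$.
\end{lemma}

\begin{proof}
If $m=1$, then $\Delta^{-2}\rho_vg$ fixes $v_1$, and Proposition~\ref{known}(2) applies. For $m>1$, let $\rho'$ be the corresponding braid for $v_1,\dots,v_{m-1}$, taken in the disk obtained by removing a neighborhood of $v_m$. Then $\rho_v=\rho'\sigma$, where $\sigma$ is the positive half-twist in the collar that exchanges the last two points. Thus $\rho_vg$ is conjugate to a positive stabilization of $\rho'g$, and we conclude by induction.
\end{proof}

\begin{prop}\label{periodic}
Suppose that the outer piece of $\phi$ rotates a ring of $p\geq3$ tubes by $k\geq2$ steps. Then $\hthe(\phi)\neq0$.
\end{prop}

\begin{proof}
Let $u\in\RR/p\ZZ$ be the counterclockwise angular coordinate, with the tubes of the ring at the integer values. Consider arcs in $(\D,Q)$ that start at the boundary points $u=1,\dots,p-1$. We say that an arc starting at $u=i$ has \emph{position} $j\in\ZZ$ if it runs in the collar from $u=i$ to the lifted value $u=j$, continues radially into a tube of the ring, and stays in that tube. Arcs with positions $j_1<\dots<j_{p-1}<j_1+p$ can be taken to be disjoint.

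Suppose that, in such a collection, the tube at $j_i+1$ is unoccupied. Then the $i$th arc can be replaced by \emph{any} arc of position $j_i+1$ by means of a positive half-twist that fixes the other arcs. Indeed, the old and new arcs share an initial segment and are disjoint afterwards, with the new one on the right. We twist along the union of their final segments. Call this \emph{advancing} the $i$th arc.

Choose arcs $v_i$ of position $i$, for $1\leq i\leq p-1$. The arcs $\phi(v_i)$ have positions $i+k$, and the arcs $\rho_v(v_i)$ have positions
\[
2,\ 3,\ \dots,\ p-1,\ p+1 .
\]
Starting from the latter collection, advance the arcs numbered $p-2,\dots,1$, in this order. The $i$th arc now has position $i+2$, for every $i$. Then perform $k-2$ further rounds, advancing the arcs $p-1,\dots,1$ in each. The last time the $i$th arc is advanced, take the new arc to be $\phi(v_i)$.

Every arc is advanced at least once, except for the last arc when $k=2$. In that case we choose the part of $v_1$ inside its tube, at the outset, so that $\rho_v(v_{p-1})=\phi(v_{p-1})$. This is possible because $p-1\neq1$.

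We obtain a quasipositive braid $q$ with $q\rho_v(v_i)=\phi(v_i)$ for all $i$. Therefore $\phi=q\rho_vg$, where $g$ fixes each $v_i$. Now apply Lemma~\ref{ring} and Proposition~\ref{known}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonzero}]
By \cite[Theorem 1.3]{Pla}, we may assume that $C\leq1$. In case (2) we then have $C=k/p$ with $2\leq k<p$, and Proposition~\ref{periodic} applies.

Let $C=1$, and suppose first that the outer piece is periodic, with $r$ tubes. If $r\geq3$, use Proposition~\ref{periodic} with $k=p=r$. If $r=2$, then $\phi$ is conjugate to $\Delta^2\phi_1\phi_2$, with $\phi_1,\phi_2$ supported in the two tubes. By hypothesis, one tube contains a single marked point. So $\phi_1\phi_2$ fixes an arc, and Proposition~\ref{known}(2) applies.

Suppose finally that the outer piece is pseudo-Anosov. By Proposition~\ref{known}(2), it is enough to show that $g=\Delta^{-2}\phi$ sends some arc strictly to the right. This is the braid version of a fact from \cite{HKM1}, and we recall the reason. Collapse the tubes to marked points and $\partial\D$ to a point $\infty$. Use the singular flat metric in which the outer piece has derivative $\pm\operatorname{diag}(\lambda,\lambda^{-1})$, with $\lambda>1$. Since $C(g)=0$, the horizontal and vertical directions at $\infty$ are not rotated, and the directions of positive slope are turned to the right. Choose a positive slope whose foliation is minimal. Follow a leaf from $\infty$ until it first comes very close to a marked point, and join it to that point. The geodesic representative of this embedded arc leaves $\infty$ with positive slope, so the arc is sent strictly to the right. The same is true of any extension of it into the corresponding tube.
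\end{proof}

\section{Floer complexes of arcs}\label{sec-arcs}

Our vanishing arguments take place in subcomplexes of the following kind.

\begin{lemma}\label{subarcs}
Choose a subarc in some of the curves $\alpha_i$ and $\phi(\beta_i)$. Suppose that on leaving a $\beta$-subarc through either end, the region on the right contains a basepoint. Suppose the same for $\alpha$-subarcs and the region on the left. Then the generators whose coordinates on these curves lie in the chosen subarcs span a subcomplex. The domains counted in this subcomplex have multiplicity zero on both sides of each end.
\end{lemma}

\begin{proof}
Consider a non-negative domain starting at such a generator. By \eqref{flow}, the outward coefficient of its 1-chain is at most $0$ at each end of a subarc. The sum of the two outward coefficients is $1$ if the coordinate leaves the subarc, and $0$ otherwise. So both coefficients vanish.
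\end{proof}

The subarcs in the lemma can be prolonged to the adjacent basepoints without changing the subcomplex. This leads to the next definition. Let $\Sigma^\circ$ be $\Sigma$ with a small hole at each basepoint. We fix neighborhoods of the holes that are disjoint from $\al$, and we represent braids by maps that permute these neighborhoods.

\begin{definition}
A \emph{system} is a set $L=(\ell_1,\dots,\ell_{n-1})$ of disjoint properly embedded arcs in $\Sigma^\circ$. We write $CF(\phi,L)$ for the Floer complex of $(\al,\phi(L))$, or equivalently of $(\phi^{-1}(\al),L)$, and $HF(\phi,L)$ for its homology.
\end{definition}

To be precise, close up each arc over a new band attached to $\partial\Sigma^\circ$. The result is a balanced sutured diagram \cite{Ju}, and we take its sutured Floer complex. There are no periodic domains, since each arc has ends on the boundary and each component of $\Sigma^\circ\setminus\al$ meets the boundary. An isotopy of $L$ induces an isomorphism on $HF(\phi,L)$. We use the cylindrical theory \cite{Li}, in which the count for a domain depends only on the part of the diagram that it covers.

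Each arc $\ell_i$ will come with a path joining $x_i$ to it. This path is trivial for a subarc of $\beta_i$ through $x_i$, and it is carried along when we isotope an arc or pass to a subarc. Given a generator $\y$ of $(\al,\phi(L))$, travel from $\x$ to $\y$ along the images of these paths and arcs, and return along $\al$. The resulting 1-cycle has a class
\[
\deg\y\in H_1(\Sigma^\circ)/\langle\alpha_1,\dots,\alpha_{n-1}\rangle\cong\ZZ^Q ,
\]
where the basis consists of counterclockwise loops around the marked points. The differential and the isotopy maps preserve this \emph{degree}. The \emph{total degree} is the sum of its coordinates. It is computed by integrating a closed 1-form $\omega$ on $\Sigma^\circ$ with period $1$ around each hole in $\D$ and $-1$ around each hole in $\D'$. The class of $\omega$ is invariant under all braids.

The next two lemmas are elementary forms of relations that are familiar from bordered Floer theory; compare \cite{Au}. A \emph{spoke} is a short segment that starts at a hole, stays in the chosen neighborhood of that hole, and is transverse to $L$. A collection of disjoint spokes cuts the arcs of $L$ into subarcs. A \emph{piece} of $L$ is a choice of one subarc from each $\ell_i$. After slitting $\Sigma^\circ$ along the spokes, each piece is again a system.

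\begin{lemma}\label{cut}
The pieces $L'$ of $L$ can be ordered, independently of $\phi$, so that they define a filtration of $CF(\phi,L)$ by subcomplexes with successive quotients $CF(\phi,L')$.
\end{lemma}

\begin{proof}
Each generator lies on a unique piece. Since the $\ell_i$ are arcs, the coefficients \eqref{flow} at the cut points are determined by the pieces $L'$ and $L''$ that contain the source and the target of a domain. The spokes miss $\phi^{-1}(\al)$, and the multiplicity at a hole is zero. Therefore the multiplicity along any segment of a spoke has the form $\mu(L'')-\mu(L')$, for a function $\mu$ that depends only on the segment. Order the pieces by the sum of all these functions, breaking ties arbitrarily. A non-negative domain either increases the sum, or misses the spokes. In the second case $L'=L''$, and the domain is one for $CF(\phi,L')$.
\end{proof}

\begin{lemma}\label{parallel}
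If two arcs of $L$ bound a strip containing no hole and no other arc of $L$, then $HF(\phi,L)=0$.
\end{lemma}

\begin{proof}
Make the strip thin, so that the $\alpha$-curves cross it in parallel rungs. As there are no periodic domains, the total multiplicity of the regions outside the strip defines a filtration. The associated graded differential counts rectangles inside the strip. A generator has its two coordinates on the strip at different rungs, and exchanging these rungs gives a second generator. The two are joined by exactly one rectangle. So the associated graded complex is a sum of acyclic complexes of rank two.
\end{proof}

We also need Baldwin's comultiplication \cite{Ba}, in the form given in \cite[Section 3]{TN}, for systems of arcs.

\begin{lemma}\label{maps}
Let $\nu$ be quasinegative. There are chain maps
\[
F\colon CF(\phi,L)\to CF(\phi\nu,L)
\]
that preserve the total degree, count only non-negative domains, and commute on homology with isotopies of $L$. In particular, they respect the filtrations defined by multiplicities along spokes. If $L$ consists of subarcs of the $\beta_i$ through the $x_i$, as in Lemma~\ref{subarcs}, then $F(\x)=\x$.
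\end{lemma}

\begin{proof}
Put $\al^0=\phi^{-1}(\al)$. Let $\al^1$ be $\nu^{-1}\phi^{-1}(\al)$, pushed off so that in $\D'$ it lies between $\al^0$ and $\be$. Then $(\al^0,\al^1)$ is the diagram of Section~\ref{diagram} for the quasipositive braid $\nu^{-1}$. By Proposition~\ref{known}(1), its distinguished generator $\x_0$ is not a boundary. Choose a cocycle $\eta$, supported in the total degree of $\x_0$, with $\eta(\x_0)=1$.

A periodic domain for $(\al^0,\al^1,L)$ has no boundary on $L$, so this triple is admissible. Counting holomorphic triangles gives a chain map
\[
CF(\al^0,L)\to CF(\al^0,\al^1)\otimes CF(\al^1,L),
\]
and we let $F$ be its composition with $\eta\otimes\mathrm{id}$. The integral of $\omega$ over the boundary of a triangle is zero, so $F$ preserves the total degree. Formula \eqref{flow} holds along $L$ for triangles, so the proof of Lemma~\ref{cut} applies to them. Triangle maps commute with isotopy maps on homology \cite[Section 8]{OS1}. Finally, for subarcs of the $\beta_i$, the positions of the basepoints in $\D'$ force a non-negative triangle with input $\x$ to be the union of the small triangles in $\D'$, exactly as in \cite[Section 3]{TN}. Hence $\x\mapsto\x_0\otimes\x$.
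\end{proof}

We suppress the push-offs and the choices of almost complex structure from now on. The corresponding continuation maps count non-negative domains, so they respect the filtrations and fix $\x$.

\section{Braids with twist coefficient less than one}\label{sec-small}

This section is devoted to the following statement.

\begin{theorem}\label{small}
For $0<k<p\leq n-2$, there is a braid $\phi\in B_n$ that closes to a knot and has $C(\phi)=k/p$ and $\hthe(\phi)=0$.
\end{theorem}

Let $u\in\RR/p\ZZ$ be the counterclockwise angular coordinate on $\D$, and let $P_0\subset P\subset\D$ be concentric disks. Put $p$ \emph{outer} marked points $q_i$ on $\partial P$, at $u=i$. They divide $\partial P$ into \emph{sides} $c_i$, where $c_i$ runs from $q_{i-1}$ to $q_i$. Put the other $n-p\geq2$ marked points, called \emph{inner}, in $P_0$. Let $\rho$ be the braid that rotates a neighborhood of $\partial P$ by $u\mapsto u+1$ and is the identity on $P_0$ and near $\partial\D$. Let $h$ be the positive Dehn twist about $\partial P_0$, supported in the interior of $P$.

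We first describe a family of braids with $C=k/p$. Take the basepoint of $\partial\D$ at $u=0$. For $i\in\ZZ$, travel along $\partial\D$ to $u=i-\frac12$, and then radially to $\partial P_0$. The lift of this path ends on a lift of $\partial P_0$, which cuts off an open interval $J_i$ of the line $\RR$ from Section~\ref{fdtc}. We have $\rho(J_i)=J_{i+1}$ and $J_{i+p}=J_i+1$. The twist $h$ preserves $J_i$ and moves all of its points to the right. So, for any $y,y'\in J_i$, we have $h^N(y)\geq y'$ for large $N$.

\begin{definition}
A braid is \emph{mild} if it is quasinegative and fixes a point of each interval $J_i$.
\end{definition}

To exhibit a fixed point in $J_i$, it suffices to find an arc in $P$ that starts at the midpoint of $c_i$, misses the support of the braid, and either ends at an inner point, or crosses $P$ with inner points on both sides. We extend such an arc radially to $\partial\D$.

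\begin{lemma}\label{twist}
Let $\mathcal N$ be a finite set of mild braids. There is a power $T$ of $h$ such that every braid
\[
\phi=\rho^k\,\nu_0\,T\,\nu_1^{N_1}\,T\cdots\nu_m^{N_m}\,T,\qquad \nu_t\in\mathcal N,\quad N_t\geq0,
\]
has $C(\phi)=k/p$.
\end{lemma}

\begin{proof}
Let $v_i\in\RR$ correspond to the radial arc at $u=i$. Then $h$ fixes $v_i$, mild braids move it weakly to the left, and $\rho(v_i)=v_{i+1}$. Hence $\phi(v_i)\leq v_{i+k}$, and $C\leq k/p$.

Choose a set $Y\subset\bigcup J_i$ that is invariant under $y\mapsto y+1$, is finite in each $J_i$, and contains a fixed point of each $\nu\in\mathcal N$ in each $J_i$. Choose $T$ so that $T(y)\geq y'$ whenever $y\in Y\cup\rho^k(Y)$ and $y'\in Y$ lie in the same interval. Start with $y\in\rho^k(Y)\cap J_i$ and apply the factors of $\phi$ in turn. Each $T$ takes us past a point of $Y\cap J_i$ that is fixed by the next mild factor. So $\phi(y)$ is greater than or equal to a point of $\rho^k(Y)\cap J_{i+k}$. Iteration gives $C\geq k/p$.
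\end{proof}

Our set $\mathcal N$ consists of three kinds of braids.

\smallskip
\emph{The braids $\nu_{ij}$.} Let $c_i\neq c_j$ be two sides. Choose a chord $e$ of $P$ between their midpoints, with inner points on both sides. Thicken $e$ to a quadrilateral with edges $c_i,b,c_j,b'$ and no marked points inside. If $c_i$ and $c_j$ are adjacent, then $b$ or $b'$ is a loop around some inner points. Let $E$ be a thin neighborhood of $b$, with its hole filled in if $b$ is a loop, and define $E'$ from $b'$ in the same way. These are disjoint disks, each with at least two marked points. Let $\nu_{ij}$ be the product of the negative Dehn twists about $\partial E$ and $\partial E'$. It is mild: use $e$ for the sides $c_i$ and $c_j$, and join any other side to an inner point on the same side of $e$.

\smallskip
\emph{The braid $\nu_0$.} Fix two inner points $o_1,o_2$ and an arc $\gamma\subset P_0$ between them. For $1\leq j\leq p/2$, choose disjoint chords of $P$ from $q_j$ to $q_{p+1-j}$. Each chord should cross $\gamma$ once, and should have $o_1$ on the same side as $c_1$ and all other inner points on the opposite side. If $p$ is odd, also choose an arc from $q_{(p+1)/2}$ to $o_2$ that misses the chords and the interior of $\gamma$. Let $\nu_0$ be the product of the negative half-twists along the chords and, for odd $p$, the negative full twist along the extra arc. It is mild. Indeed, $c_1$ can be joined to $o_1$, and for even $p$ the opposite side can be joined to $o_2$. From any other side, there is an arc that crosses $P$ between two consecutive supports and separates $o_1$ from $o_2$.

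\smallskip
\emph{Transpositions.} For each outer point and each inner point, take the negative half-twist along an arc in $P$ that joins them. It is mild, since every side can be joined to another inner point.

\smallskip
We fix $T$ as in Lemma~\ref{twist}, and turn to the Heegaard diagram. For $1\leq i\leq p$, let the basis arc $a_i$ be a thin loop around the radial segment from $\partial\D$ to $q_i$. Complete the basis by loops around all but one of the inner points.

For $i\leq p$, let $V_i$ be the subarc of $\beta_i$ that begins just before $x_i$, enters $\D$ along the left strand of the loop (as seen from $\partial \D$), and ends next to $q_i$, which is on its right. For $i>p$, let $V_i$ be a short subarc of $\beta_i$ around $x_i$. By Lemma~\ref{subarcs}, $CF(\phi,V)$ is a subcomplex of the complex of Section~\ref{diagram}, for every $\phi$, and it contains $\x$. Each short arc has only one intersection point. So a generator is determined by its coordinates on the $p$ long arcs, and these lie on $\alpha_1,\dots,\alpha_p$.

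Fix a large integer $M$. We isotope the long arcs $V_i$, outside $P$, to arcs $W_i$ of the following shape. The arc $W_i$ enters $\D$ just to the left of the loop $a_i$, so that the point $x_i$ disappears. In a collar of $\partial\D$, where all our braids are the identity, it runs clockwise to $u=i-M-\frac12$. It continues radially until it is very close to $\partial P$. Finally it runs counterclockwise, slowly approaching $\partial P$, until it reaches $q_i$ at $u=i$. In $\D$, the arcs $W_i$ are disjoint rotated copies of one another. Let $W$ be the resulting system, and let
\[
\theta(\phi)\in HF(\phi,W)
\]
be the image of $[\x]\in HF(\phi,V)$. This class has degree zero. If it vanishes, so does $\hthe(\phi)$.

Draw a radial spoke outward from each $q_j$, across all the counterclockwise strands. The spokes cut $W_i$ at $u=i-M,\dots,i-1$ into consecutive subarcs $W_i^0,\dots,W_i^M$. For $s\geq1$, the subarc $W_i^s$ is a parallel copy of the side $c_{i-M+s}$; we call it a \emph{side arc}. The pieces of $W$ are indexed by tuples $(s_1,\dots,s_p)$ with $0\leq s_i\leq M$.

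Going outward, a spoke crosses each strand from left to right. By \eqref{flow}, the multiplicities of a domain at the outer ends of the spokes add up to the increase in $\sum s_i$. Hence the generators with
\[
s_1+\dots+s_p>M
\]
span a subcomplex $X(\phi)\subset CF(\phi,W)$, which is respected by the maps of Lemma~\ref{maps}. \emph{Every piece that occurs in $X(\phi)$ has at least two side arcs.}

The following lemma is the place where we use $k<p$.

\begin{lemma}\label{start}
Let $\phi_0=\rho^k\nu_0$. If $M$ is large enough, then $\theta(\phi_0)$ is represented by a cycle of degree zero in $X(\phi_0)$.
\end{lemma}

\begin{proof}
We show that every generator of degree zero lies in $X(\phi_0)$.

For $r=1,2$, let $\omega_r$ be a closed 1-form on $\D\setminus\{o_r\}$ that equals $du$ outside $P_0$. Let $y\in\phi_0(W_i)\cap\alpha_j$, where $i,j\leq p$. Consider the path that starts at the boundary point $u=i$, follows $\phi_0(W_i)$ to $y$, and returns along $a_j$ to the boundary point $u=j$. Let $d_r(y)\in\ZZ$ be the integral of $\omega_r$ over this path. The sum of $d_r$ over the coordinates of a generator is $p$ times the $o_r$-coordinate of its degree. Also, $d_1(y)=d_2(y)$ if and only if the path has zero algebraic intersection with $\gamma$. We claim the following, for a constant $\kappa\geq 0$ independent of $M$.

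\smallskip
(a) If $y$ lies on the clockwise part of $\phi_0(W_i)$, then $d_1(y)=d_2(y)\leq-1$.

(b) If $y$ is any other point of $\phi_0(W_i^s)$, then $d_1(y)\leq\kappa-(M-s)$.

(c) If $y\in \phi_0(W_i^s)$ with $s\geq1$, and $d_1(y)=d_2(y)$, then $d_1(y)\leq k-1$.
\smallskip

Claim (a) is clear. For the others, note that the part of $W_i$ leading up to the midpoint of a side arc $W_i^s$ is homotopic to a path that avoids the support of $\nu_0$. So both forms have integral $k-\frac12-(M-s)$ over its image. The rest of the path follows the image of half a side and a strand of a loop, and contributes a bounded amount. The same reasoning applies to the radial part of $W_i^0$ and the half of a side that follows it. This proves (b).

For (c), follow $\nu_0(c_j)$ from the midpoint of $c_j$. A negative twist makes it turn left. In the direction of $q_j$, it therefore turns into $P$ before reaching the loop around $q_j$. In the direction of $q_{j-1}$, it passes around the outer side of $q_{j-1}$ and then enters $P$. In either direction it then stays inside $P$ until it crosses $\gamma$, and it does not cross $\gamma$ again. Thus the only intersections with the loops that are reached without crossing $\gamma$ lie on the loop around $q_{j-1}$. The braid $\rho^k$ fixes $\gamma$ and permutes the loops near $\partial P$. So $d_1(y)=d_2(y)$ implies $d_1(y)=k-1-(M-s)$, which proves (c).

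Now take $M>p\kappa$, and suppose that a generator has degree zero and $\sum s_i\leq M$. If two of its coordinates are of type (b), then $\sum d_1\leq p\kappa-M<0$, which is impossible. So at least $p-1$ coordinates are of type (a). The remaining coordinate $y$ must then satisfy
\[
d_1(y)=d_2(y)\geq p-1 .
\]
This is excluded by (a), by (b) if $s=0$, and by (c) if $s\geq1$, because $k<p$.
\end{proof}

We now fix $M$ as in Lemma~\ref{start}. The next lemma eliminates one piece.

\begin{lemma}\label{kill}
Let $L$ be a piece of $W$ with at least two side arcs. There is a braid $\nu=\nu_{ij}$ with the following property. For every braid $\phi$, the group $HF(\phi\nu^N,L)$ vanishes in total degree zero for all sufficiently large $N$.
\end{lemma}

\begin{proof}
If two side arcs of $L$ are copies of the same side, then the homology always vanishes by Lemma~\ref{parallel}. Otherwise, let $L$ contain copies of $c_i\neq c_j$, and take $\nu=\nu_{ij}$.

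No arc of $L$ enters the interior of $P$. So we can push the copy of $c_j$ across the quadrilateral $c_i,b,c_j,b'$ until it runs along $b$, $c_i$ and $b'$. Cut it by spokes at the two ends of $c_i$. There are three pieces. One has two parallel copies of $c_i$ and is acyclic. Each of the other two has an arc, $b$ or $b'$, that lies inside a twisting curve of $\nu$. By Lemma~\ref{cut}, it suffices to show that such a piece $L'$ has no generator of total degree zero when $N$ is large.

We use the diagram $(\phi^{-1}(\al),\nu^N(L'))$. Choose the form $\omega$ to be a multiple of the angular form on each of the two twisting annuli. Then $\nu^*\omega=\omega+df$, where $f\leq0$ is a $\nu$-invariant function. It is zero outside $E\cup E'$, and inside each annulus it is the negative of the number of marked points enclosed. Hence
\[
(\nu^N)^*\omega=\omega+N\,df .
\]
It follows that the total degree of a generator $(y_1,\dots,y_{n-1})$ differs from $N\sum f(y_t)$ by an amount bounded independently of $N$. The coordinate on $\nu^N(b)$ or $\nu^N(b')$ has $f\leq-2$. So all generators have negative total degree for large $N$.
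\end{proof}

It remains to push the class $\theta$ down a finite filtration, one step at a time. This is the argument of the ghost lemma in homological algebra \cite{Ke}.

\begin{proof}[Proof of Theorem \ref{small}]
All homology groups in this proof are taken in total degree zero. By Lemma~\ref{cut}, there is a filtration
\[
0=X_0(\phi)\subset X_1(\phi)\subset\dots\subset X_R(\phi)=X(\phi)
\]
with quotients $CF(\phi,L_t)$. The pieces $L_t$ do not depend on $\phi$, and each has at least two side arcs. By Lemma~\ref{start}, $\theta(\phi_0)$ comes from the homology of $X_R(\phi_0)$.

Suppose that $\theta(\phi)$ comes from the homology of $X_t(\phi)$, where $t\geq1$. The twist $T$ is supported in the interior of $P$, away from $V$, $W$ and the isotopy between them. So $\phi$ and $\phi T$ have the same filtered complex and the same class $\theta$. Apply Lemma~\ref{kill} to $L_t$ and $\phi T$, to get a braid $\phi'=\phi T\nu^N$ with $HF(\phi',L_t)=0$. The map of Lemma~\ref{maps} is filtered and sends $\theta(\phi T)$ to $\theta(\phi')$. Hence $\theta(\phi')$ comes from the homology of $X_t(\phi')$. By the exact sequence of the pair, it comes from the homology of $X_{t-1}(\phi')$.

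After $R$ steps we reach a braid with $\theta=0$. By the same reasoning, $\theta$ remains zero if we multiply on the right by $T$ or by elements of $\mathcal N$. The transpositions in $\mathcal N$ generate the symmetric group, and $T$ is a pure braid. We can therefore continue to a braid of the form in Lemma~\ref{twist} whose permutation is an $n$-cycle. Its closure is a knot, and it has $C=k/p$ and $\hthe=0$.
\end{proof}

\section{Satellites of the Hopf link}\label{sec-hopf}

The value $C=1$ requires a different argument, in which two holomorphic annuli cancel. It was suggested by the vanishing of the contact invariant in the presence of Giroux torsion \cite{GHV}, although we do not use that result.

Let $e$ be the vertical diameter of $\D$. Put the marked points in two disks, one on each side of $e$, with at least two points in each. Let $\tau_l$ and $\tau_r$ be the positive Dehn twists around the left and the right disk.

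\begin{theorem}\label{hopf}
The braid $\phi=\Delta^2\tau_l^{-3}\tau_r^{-4}$ has $C(\phi)=1$ and $\hthe(\phi)=0$.
\end{theorem}

\begin{proof}
Since $\Delta^{-2}\phi$ fixes $e$, we have $C=1$.

\smallskip
\emph{The diagram.} Label the bottom, right, top and left points of $\partial\D$ by $0,1,2,3\in\ZZ/4$. Choose a basis that contains $e$ and two loops, which start at the points $1$ and $3$. Each loop runs radially into the nearby disk, passes between two marked points, turns right around one of them, and returns to $\partial\D$.

Apply Lemma~\ref{subarcs} as follows. Keep both closed curves that correspond to $e$. For each of the two loops, keep the $\alpha$- and $\beta$-subarcs that begin just before the point of $\x$ and end between the two marked points. For all other basis arcs, keep only short subarcs around the points of $\x$; these play no role and can be erased. What remains is a diagram on a sphere with four holes, two in $\D$ and two in $\D'$. It has closed curves $\alpha_e$ and $\beta_e$, arcs $A_1,B_1$ joining the two right holes, and arcs $A_3,B_3$ joining the two left holes. Here the action of $\phi$ is included in $\beta_e$, $B_1$ and $B_3$. We must show that $\x=(x_e,x_1,x_3)$ is a boundary in this diagram.

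Let $A_0,A_2$ and $B_0,B_2$ be the halves of $\alpha_e$ and $\beta_e$ that run from $x_e$ into $\D$ at the points $0$ and $2$. After removing bigons in $\D$, the picture is the following. Each $B_j$ enters $\D$ just to the right of $A_j$ and spirals inward through one counterclockwise turn. It crosses $A_{j+1},A_{j+2},A_{j+3}$ at points $b_j^1,b_j^2,b_j^3$, and arrives on the left of $A_j$. Then $B_0$ and $B_2$ meet at a point $s\in e$. The arc $B_1$ winds clockwise around the right hole, crossing $A_1$ at $y_r^1,y_r^2,y_r^3$. The arc $B_3$ winds clockwise around the left hole, crossing $A_3$ at $y_l^1,y_l^2$.

\smallskip
\emph{Generators.} Write degrees multiplicatively, with $l$ and $r$ the classes of counterclockwise loops around the two holes in $\D$. The degree of a generator is the product of the following weights of its coordinates. Give the steps $0\to1$ and $2\to3$ along $\partial\D$ the weights $r$ and $l$, and give the other two steps weight $1$. The weight of $b_j^i$ is the product over the steps from $j$ to $j+i$. The points of $\x$ have weight $1$, and
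\[
s\mapsto lr,\qquad y_r^j\mapsto lr^{1-j},\qquad y_l^j\mapsto rl^{1-j}.
\]
Consider a generator of weight $1$. If it contains neither a point $y_r^j$ nor a point $y_l^j$, then all of its coordinates have weight $1$, and it is $\x$. It cannot contain just one such point, since the exponent of $l$ or of $r$ would be positive. If it contains both, its third coordinate is $x_e$, $b_0^2$, $b_2^2$ or $s$, of weight $1$, $r$, $l$ or $lr$. So the generators of weight $1$ are
\[
\x,\qquad \y=(x_e,y_r^2,y_l^2),\qquad \m=(b_0^2,y_r^3,y_l^2).
\]
They span a direct summand of the complex. The points $y_r^2$ and $y_l^2$ have intersection signs opposite to those of $x_1$ and $x_3$, so $\y$ and $\x$ have the same parity. Since no non-negative domain moves $x_e$, we get $\partial\y=0$.

\smallskip
\emph{The coefficient of $\y$ in $\partial\m$.} A domain from $\m$ to $\y$ is determined by its multiplicities in the two thin regions at $x_e$, and these add up to $1$. So there are at most two non-negative domains, and both occur. One is the part of the right side of $\alpha_e$ cut off by the segment of $B_0$ from $x_e$ to $b_0^2$. The other is the part of the right side of $\beta_e$ cut off by the segment of $A_2$ from $x_e$ to $b_0^2$. In each case we take the part that contains the right hole of $\D$, and we remove the disk around that hole bounded by the segments of $A_1$ and $B_1$ between $y_r^2$ and $y_r^3$.

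Each domain is an embedded annulus with acute corners at $x_e$, $b_0^2$, $y_r^3$ and an obtuse corner at $y_r^2$. In each, the slit from $y_r^2$ along $A_1$ reaches the $\beta$-part of the outer boundary, and the slit along $B_1$ reaches its $\alpha$-part. We count representatives as in \cite[Section 9]{OS1}. They correspond to the slit lengths for which the $\alpha$-parts of the two boundary circles have the same conformal angle. As the first slit approaches the outer boundary, the inner and outer angles tend to $2\pi$ and $0$. For the second slit, they tend to $0$ and $2\pi$. So each annulus contributes $1$ modulo $2$, and the contributions cancel. Thus $\partial\m$ is either $\x$ or $0$.

\smallskip
\emph{A rank count.} If $\partial\m=0$, the summand has homology of rank three. We rule this out by recognizing the diagram. Glue the two right holes together, and likewise the two left holes, so that the four arcs close up. Each gluing circle meets one $\alpha$-curve and one $\beta$-curve. Put a basepoint on each of the two resulting segments of the circle. This does not change the complex.

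The curves $\alpha_e$ and $\beta_e$ alone form the diagram of the 2-braid $\sigma_1^2$. So on the new surface of genus two, the three $\alpha$-curves and $\beta_e$ describe the exterior of a Hopf link, with the gluing circles as meridians. The curves $B_1$ and $B_3$ are longitudes. We therefore have an admissible diagram for the link formed by the two surgery cores in an integral surgery on the Hopf link. The first homology of the surgered manifold is presented by the intersection matrix of $A_1,A_3$ with $B_1,B_3$, which is
\[
\begin{pmatrix}1-3&1\\1&1-2\end{pmatrix}.
\]
Its determinant is $1$. The manifold has Heegaard genus at most one, so it is $S^3$, and the two cores again form a Hopf link. The link Floer homology of a Hopf link has rank at most one in each Alexander bigrading \cite{OS2}. The generators $\x,\y,\m$ lie in a single bigrading, because their differences vanish in the first homology of the exterior. Hence $\partial\m=\x$.
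\end{proof}

\section{The range of twist coefficients and right-veering}\label{sec-end}

\begin{proof}[Proof of Theorem \ref{range}]
If $c>1$, then $\hthe\neq0$ by \cite[Theorem 1.3]{Pla}. Suppose that $C(\phi)=c$ has denominator at least $n-1$. By Section~\ref{fdtc}, the outer piece of $\phi$ is periodic, and it cyclically permutes a ring of $n-1$ or $n$ tubes. These tubes contain equal numbers of marked points. So each contains just one, and at most one marked point is left for the center. Thus $\phi$ is periodic, and hence conjugate to a positive braid. It follows that $\hthe(\phi)\neq0$.

In all other cases, $c=k/p$ with $0<k\leq p\leq n-2$. Theorem~\ref{hopf} provides a braid with $\hthe=0$ when $k=p$. Theorem~\ref{small} provides one that closes to a knot when $k<p$.
\end{proof}

To show that a transverse knot is right-veering, we use two quoted results. First, a transverse link whose branched double cover is tight is right-veering \cite[Theorem 1.5(2)]{Pla}. The second is due to Colin and Honda.

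\begin{theorem}[{\cite[Section 2]{CH}}]\label{CH}
Consider an open book with connected binding and pseudo-Anosov monodromy, with $N$ prongs at the boundary and fractional Dehn twist coefficient $k/N$. If $k\geq2$, then the supported contact structure is universally tight.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{rv}]
Put $p=n-2\geq3$ and $k=p-1\geq2$. Let $\phi$ be given by Theorem~\ref{small}, so that its closure $K$ is a knot with $\hthe(K)=0$.

The braid $\phi$ is not periodic, since otherwise it would be conjugate to a positive braid. Suppose that it is reducible. As $K$ is a knot, all tubes contain the same number of marked points, so there are at most $n/2$ of them. The denominator of $C(\phi)$ is then at most $n/2<p$, a contradiction. Hence $\phi$ is pseudo-Anosov. Its number of boundary prongs is a multiple of $p$ and is at most $n-2$, so it equals $p$.

The branched double cover is supported by the open book whose page is the double cover of $\D$ branched over $Q$, and whose monodromy is the lift of $\phi$. Since $n$ is odd, the binding is connected. The lift is pseudo-Anosov, with $2p$ boundary prongs and coefficient $k/2p$. By Theorem~\ref{CH}, the cover is universally tight, and so $K$ is right-veering.
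\end{proof}

\end{document}
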